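\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\real}[1]{{\bf R}^{#1}}
\newcommand{\sphere}[1]{{\bf S}^{#1}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\bd}{\partial}
\newcommand{\neck}{{\mathcal N}}

\begin{document}

\title{Harmonic domains of every genus in the sphere\footnote{Classification AMS: 35N25, 58J50, 35R35\newline
Keywords: Serrin's problem, Harmonic domain, Dirichlet-to-Neumann operator, Differential forms, Gluing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact domain is called harmonic if Serrin's overdetermined torsion problem is solvable on it. We prove that every round sphere of dimension at least three contains harmonic handlebodies of every genus. These domains realize equality in the isoperimetric bound of Raulot and Savo for the Dirichlet-to-Neumann operator on forms. It follows that a closed surface is the boundary of an equality domain in $\sphere3$ if and only if it is connected and orientable. The construction also gives extremal domains of every genus for the first Dirichlet eigenvalue.
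\end{abstract}


\section{Introduction}

Throughout, $\Omega^{n+1}$ is a compact connected Riemannian domain, $\Sigma$ is its smooth boundary, $N$ is the inner unit normal and $\Delta=\delta d$ on functions. The mean-exit time $E$ is defined by $\Delta E=1$ on $\Omega$ and $E=0$ on $\Sigma$. The domain is {\it harmonic}, or a {\it Serrin domain}, if $\bd E/\bd N$ is constant. The constant is then $\vol(\Omega)/\vol(\Sigma)$.

Raulot and Savo \cite{RS1} met these domains while studying their Dirichlet-to-Neumann operator on forms. By Hodge duality, its first eigenvalue in degree $n$ is
\begin{equation}\label{minmax}
\nu_{1,n}(\Omega)=\inf\left\{\frac{\int_\Omega\abs{dX}^2+\abs{\delta X}^2}{\int_\Sigma\abs X^2}:\ X\in\Lambda^1(\Omega),\ J^\star X=0\right\},
\end{equation}
where $J^\star$ is the pull-back to $\Sigma$. They proved that
\begin{equation}\label{iso}
\nu_{1,n}(\Omega)\leq\frac{\vol(\Sigma)}{\vol(\Omega)},
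\end{equation}
and that equality forces $\Omega$ to be harmonic. They raised two problems: to classify the harmonic domains of $\sphere{n+1}$ \cite{RS1}, and to understand equality in \eqref{iso} outside Euclidean space \cite{RS2}. In this paper we determine which connected surfaces can occur as boundaries in $\sphere3$, for both problems: all the orientable ones do.

\subsection{Existence in every genus}

A harmonic domain is a geodesic ball if it lies in $\real{n+1}$ (Serrin \cite{serrin}), if it lies in hyperbolic space or in a hemisphere (Kumaresan and Prajapat \cite{KP}), or if it is a topological disc in $\sphere2$ (Espinar and Mazet \cite{EM}). The whole sphere contains other examples. There are the isoparametric tubes, for which we refer to \cite{savo}, and the domains of Fall, Minlend and Weth \cite{FMW}, which bifurcate from equatorial bands. For the different equation $\varepsilon\Delta u+u=u^p$, Ruiz, Sicbaldi and Wu \cite{RSW} found non-round perturbations of the complement of a small ball.

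In $\sphere3$, all these domains are bounded by spheres or tori. We know of no published harmonic domain in $\sphere 3$ with a boundary component of higher genus. Our main result is a counterpart of Lawson's theorem \cite{lawson} on minimal surfaces of every genus. By a {\it handlebody of genus $g$} we mean the boundary connected sum of $g$ copies of $\sphere1\times{\bf B}^n$. Put $I_n=\vol(\sphere n)/\vol(\sphere{n+1}_+)$.

\begin{thm}\label{main}
Let $n\geq2$ and $g\geq1$. For every $\lambda>I_n$ close enough to $I_n$, there is a harmonic domain $\Omega_\lambda\subset\sphere{n+1}$ with real analytic boundary, diffeomorphic to the handlebody of genus $g$, whose isoperimetric ratio $\vol(\Sigma)/\vol(\Omega_\lambda)$ equals $\lambda$.
\end{thm}

The domain $\Omega_\lambda$ consists of two opposite caps, slightly smaller than hemispheres, joined by $g+1$ thin necks. Different values of $\lambda$ give non-congruent domains.

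The same proof applies to {\it extremal domains}. These are the critical points of the first Dirichlet eigenvalue at fixed volume, and they are characterized by the constancy of the normal derivative of the first eigenfunction \cite{EI}.

\begin{thm}\label{extremal}
Let $n\geq2$ and $g\geq1$. Every $\lambda>n+1$ close enough to $n+1$ is the first Dirichlet eigenvalue of an extremal domain in $\sphere{n+1}$ diffeomorphic to the handlebody of genus $g$.
\end{thm}

\subsection{The equality case of the isoperimetric bound}

Harmonicity does not imply equality in \eqref{iso}. For instance, an equatorial band has $\nu_{1,n}=0$. The new domains do give equality.

\begin{thm}\label{equality}
For $\lambda$ close enough to $I_n$, the domains of Theorem \ref{main} satisfy
$$\nu_{1,n}(\Omega_\lambda)=\frac{\vol(\Sigma)}{\vol(\Omega_\lambda)}.$$
\end{thm}

\begin{cor}\label{surfaces}
A closed surface is diffeomorphic to the boundary of a domain of $\sphere3$ for which \eqref{iso} is an equality if and only if it is connected and orientable.
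\end{cor}

{\bf Remark.} In $\real{n+1}$, equality in \eqref{iso} singles out the ball. Corollary \ref{surfaces} settles the topology of the boundary for the equality problem in $\sphere3$. We do not classify harmonic domains up to isometry, and that question remains open.

\subsection{The neck}

Write points of $\real{n+1}$ as $y=(y',z)\in\real n\times{\bf R}$, and put $r=\abs{y'}$. The necks are modelled on a solution of the one-phase free boundary problem found by Liu, Wang and Wei. It is the higher dimensional analogue of the planar solution of \cite{HHP}.

\begin{thm}[\cite{LWW}]\label{lww}
Let $n\geq2$. There are a smooth domain $\neck\subset\real{n+1}$ and a function $W=W(r,\abs z)$, smooth on $\overline\neck$, positive and harmonic on $\neck$, with $W=0$ and $\abs{\nabla W}=1$ on $\bd\neck$. Moreover:

\noindent{\rm(a)} the complement of $\neck$ is $\{r\geq1,\ \abs z\leq\psi(r)\}$, where $\psi(1)=0$ and $\psi'(r)=O(r^{-n})$ as $r\to\infty$;

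\noindent{\rm(b)} in $\neck$ one has $W_r<0$ for $r>0$, and $W_z>0$ for $z>0$.
\end{thm}

The solution $W$ is not explicit, and the main difficulty is to determine the kernel of its linearization. We do so by a nodal argument. Jacobi fields are defined in Section \ref{jacobi}.

\begin{thm}\label{nondeg}
Let $v$ be a Jacobi field of $W$ with $v=O(\abs y^{-\gamma})$ for some $\gamma>\frac{n-1}2$. Then $v$ is a linear combination of $\bd W/\bd y_1,\dots,\bd W/\bd y_n$.
\end{thm}

Joining two nearby sheets by small necks is the doubling construction of minimal and constant mean curvature surface theory; see Kapouleas \cite{kap} and Butscher and Pacard \cite{BP}. D\'avila, del Pino, Musso and Wheeler \cite{DPMW} introduced gluing for overdetermined problems, using the explicit planar neck. Nodal lines in a fundamental domain were used in a related way by Choe and Soret \cite{CS}.

\smallskip

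Section \ref{general} collects the facts we need on the two building blocks. Theorems \ref{main} and \ref{extremal} are proved in Section \ref{existence}, and Theorem \ref{equality} and its corollary in Section \ref{eq}. The proof of Theorem \ref{nondeg} is independent of those two sections and is given in Section \ref{appendix}.


\section{Generalities on the linearized problem}\label{general}

\subsection{Jacobi fields}\label{jacobi}

Fix $j\in\{0,1\}$ and consider the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\Delta u=\lambda u^j,\quad u>0&&\text{in the interior of }\Omega,\\
&u=0,\quad \abs{\nabla u}=1&&\text{on }\Sigma.
\end{aligned}\right.
\end{equation}
For $j=0$ it says that $\Omega$ is harmonic with isoperimetric ratio $\lambda$. For $j=1$ it says that $\Omega$ is extremal with first eigenvalue $\lambda$. The pair $(\neck,W)$ solves \eqref{P} with $\lambda=0$.

A {\it Jacobi field} of a solution $u$ is a function $v$, of class $C^2$ up to the boundary, such that
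$$
\Delta v=j\lambda v\quad\text{on }\Omega,\qquad \bd_Nv+\kappa v=0\quad\text{on }\Sigma,\qquad\text{where }\kappa=-\bd_N\abs{\nabla u}.
$$
The strong maximum principle and Hopf's lemma give the following fact, which we use repeatedly. If a Jacobi field is nonnegative near one of its zeros, interior or not, then it vanishes identically.

\subsection{The hemisphere}

Every geodesic ball carries a radial solution of \eqref{P}, for exactly one value of $\lambda$. On the hemisphere this value is $I_n$ if $j=0$ and $n+1$ if $j=1$.

\begin{lemme}\label{hemi}
A Jacobi field of the hemisphere which has no component along the spherical harmonics of degree one is zero.
\end{lemme}

\begin{proof}
Let $s$ be the distance to the pole. The function $m=-u'$ is positive on $(0,\pi/2]$. It satisfies
$$m''+n\cot s\,m'+j\lambda m=\frac{n\,m}{\sin^2s},$$
and $\kappa=m'(\pi/2)/m(\pi/2)$. Let $a(s)Y$ be a nonzero component of the Jacobi field, where $Y$ is a spherical harmonic on $\sphere n$ with eigenvalue $\mu$. Then $a$ solves the same equation with $\mu$ in place of $n$ on the right-hand side, and $a'=\kappa a$ at $\pi/2$. Hence
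$$
0=\Big[\sin^ns\,(a'm-am')\Big]_0^{\pi/2}=(\mu-n)\int_0^{\pi/2}am\sin^{n-2}s\,ds .
$$
The function $a$ has no zero in $(0,\pi/2)$, since the first Dirichlet eigenvalue of a ball smaller than the hemisphere exceeds $n+1\geq j\lambda$. Therefore $\mu=n$, and $Y$ has degree one.
\end{proof}

\subsection{The ends of the neck}

By Theorem \ref{lww}, $\psi$ increases to a finite limit $b>0$, and $b-\psi=O(r^{1-n})$.

\begin{lemme}\label{ends}
Write $W=\abs z-b+e$. Then $\abs{\nabla^ie}\leq C_i\abs y^{1-n-i}$ on $\overline\neck$, for $\abs y$ large and all $i\geq0$.
\end{lemme}

\begin{proof}
We work in $\{z>0\}$. Entire solutions of the one-phase problem are globally Lipschitz \cite{CaSa}. So, as $R\to\infty$, the functions $W(Ry)/R$ subconverge to a nonnegative harmonic function on the half-space with zero boundary values, that is, to $\alpha z$. Since $\psi'\to0$, the identity $\int_\neck\scal{\nabla W}{\nabla\phi}=-\int_{\bd\neck}\phi$ passes to the limit for test functions supported away from the origin. It gives $\alpha=1$, and thus $e=o(\abs y)$.

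The function $e$ is harmonic and equals $b-\psi$ on $\bd\neck$. The Phragm\'en--Lindel\"of principle for subdomains of a half-space, applied to $\pm e-C\abs y^{1-n}$ outside a ball, gives the case $i=0$. So at scale $\abs y$ the solution is $C\abs y^{-n}$-flat. The other cases follow from the regularity of flat free boundaries \cite{desilva} and the Schauder estimates for the hodograph transform \cite{KN}.
\end{proof}


\section{Existence: proofs}\label{existence}

We fix $j$, $n\geq2$ and $k=g+1\geq2$. The parameter $\tau>0$ is small, and constants do not depend on it.

\subsection{The approximate solution}

Write the points of $\sphere{n+1}$ as $(x\cos t,\sin t)$ with $x\in\sphere n\subset\real2\times\real{n-1}$. Let $P\subset\sphere n$ be the set of vertices of a regular $k$-gon in $\real2\times\{0\}$. Let $G$ be generated by the dihedral group of $P$, the group $O(n-1)$ and the reflection $t\mapsto-t$. Near each $q\in P$ we use the coordinates $y=(y',t)$, where $y'$ are normal coordinates of $\sphere n$ at $q$. In these coordinates the round metric ${\rm can}$ is Euclidean up to $O(\abs y^2)$. The group $G$ has two properties:

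\smallskip
\noindent(G1) it fixes no nonzero spherical harmonic of degree one on $\sphere n$;

\noindent(G2) the stabilizer of $q\in P$ contains the map $y'\mapsto-y'$.
\smallskip

Let $u_\tau(t)$ be the radial solution of \eqref{P} on the cap $\{t>b\tau\}$, and let $\lambda=\lambda_\tau$ be the corresponding constant. For small $\tau$, $\lambda_\tau$ is continuous and strictly increasing in $\tau$, and $\lambda_0$ is the value of the hemisphere. As a solution of a linear ordinary differential equation, $u_\tau$ extends to $t\geq0$, and $u_\tau=t-b\tau+O((t-b\tau)^2)$.

Extend $e$ from the upper end of $\neck$ to the whole exterior of a large ball, keeping the rotational symmetry and the bounds of Lemma \ref{ends}. Put
$$R=\tau^{n/(n+1)}.$$
Let $\chi$ be a cut-off function of $\abs y/R$, equal to $1$ for $\abs y\leq R$ and to $0$ for $\abs y\geq2R$. We define a $G$-invariant compact domain $D$ and a function $U$ on $D$ as follows.

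\smallskip
\noindent a) In the balls $\abs y\leq R$, we take $D=\tau\overline\neck$ and $U=\tau W(y/\tau)$.

\noindent b) Outside the balls $\abs y\leq2R$, we take $D=\{\abs t\geq b\tau\}$ and $U=u_\tau(\abs t)$.

\noindent c) In the shells $R\leq\abs y\leq2R$ and for $t>0$, we take $D=\{U\geq0\}$, where
$$U=\chi\,\big(t-b\tau+\tau e(y/\tau)\big)+(1-\chi)\,u_\tau(t).$$
We then reflect in $t$.
\smallskip

Let $\rho$ be a smooth $G$-invariant function on $D$, equal to $(\tau^2+\abs y^2)^{1/2}$ near $P$ and uniformly comparable to $1$ elsewhere. From now on, $f=O(w)$ means that, for the metric $\rho^{-2}{\rm can}$, the derivatives of $f$ of each order are bounded by a multiple of $w$.

Since $\tau(R/\tau)^{1-n}=R^2$, in the upper half of the shells we have
\begin{equation}\label{shell}
U=t-b\tau+O(R^2).
\end{equation}
Since $R^2/\tau\to0$, the boundary of $D$ there is a graph $t=b\tau+O(R^2)$, which stays in $\{t>0\}$. So $D$ is a smooth domain, obtained by joining two balls with $k$ one-handles. It is a handlebody of genus $g$.

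The manifolds $(D,\rho^{-2}{\rm can})$ have uniformly bounded geometry, and $U=O(\rho)$. By Lemma \ref{ends} we also have
\begin{equation}\label{lower}
U\geq c\,\dist(\cdot,\bd D)
\end{equation}
for some $c>0$. The function $U$ solves \eqref{P} outside the balls $\abs y\leq2R$. Inside them, \eqref{shell} and the harmonicity of $W$ give
\begin{equation}\label{error}
\Delta U-\lambda U^j=O(1),\qquad \abs{\nabla U}-1=O(\rho)\quad\text{on }\bd D.
\end{equation}

\subsection{The nonlinear equation}

Fix $\alpha\in(0,1)$ and put
$$
\gamma=n-\tfrac54,\qquad\omega=\tau\,(\tau/\rho)^\gamma,\qquad\varepsilon=\tau^{1/(4n+4)}.
$$
Note that $\frac{n-1}2<\gamma<n-1$. Let $\norm f_i$ be the supremum over $x$ of $\omega(x)^{-1}$ times the $C^{i,\alpha}$ norm of $f$ on the unit ball centred at $x$. Balls and norms are taken in $(D,\rho^{-2}{\rm can})$, or in its boundary. Let $\mathcal X$ and $\mathcal Y$ be the spaces of $G$-invariant elements of $C^{2,\alpha}(D)$ and of $C^{\alpha}(D)\times C^{1,\alpha}(\bd D)$, with the norms
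$$
\norm v_{\mathcal X}=\norm v_2,\qquad\norm{(f_1,f_2)}_{\mathcal Y}=\norm{\rho^2f_1}_0+\norm{\rho f_2}_1 .
$$

Choose a smooth positive function $\vartheta$ with $\vartheta(s)=s$ for $s\geq1/4$, and put $Z=\nabla U/\vartheta(\abs{\nabla U}^2)$. Then $ZU=1$ on $\bd D$. For $v$ small in $\mathcal X$ define
$$
\Psi_v(x)=\exp_x\big(-v(x)Z(x)\big),\qquad U_v=U+v\,(1-ZU).
$$
The map $\Psi_v$ is a local diffeomorphism, and $U_v=0$ on $\bd D$. Computing in the metric $\Psi_v^\star{\rm can}$, set
$$
F(v)=\Big(\Delta U_v-\lambda U_v^j,\ \big(\abs{\nabla U_v}-1\big)\big|_{\bd D}\Big)=(F_1(v),F_2(v))\in\mathcal Y .
$$

\begin{lemme}\label{nonlinear}
One has $\norm{F(0)}_{\mathcal Y}\leq C\varepsilon$. On a ball of fixed radius in $\mathcal X$, the map $F$ is $C^1$ and $\norm{F'(v)-F'(0)}\leq C\norm v_{\mathcal X}$. Moreover
\begin{equation}\label{L}
F'(0)v=\big(\Delta v+a_1v,\ \bd_Nv+a_2v\big),
\end{equation}
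where $a_1=-j\lambda-Z(\Delta U-\lambda U^j)$ and $a_2=-Z\abs{\nabla U}$.
\end{lemme}

\begin{proof}
By \eqref{error}, $\norm{F(0)}_{\mathcal Y}\leq CR^{2+\gamma}\tau^{-1-\gamma}=C\varepsilon$.

Near a point $x$, divide lengths and the functions $U$ and $v$ by $\rho(x)$. Then $\rho F_1$ and $F_2$ become smooth functions of the $2$-jet and of the $1$-jet of the rescaled $v$, with uniformly bounded derivatives. The rescaled $v$ has $C^{2,\alpha}$ norm at most $C(\omega/\rho)\norm v_{\mathcal X}$, and $\omega/\rho\leq C$. This proves the second assertion.

For the last one we may take $v$ smooth. Put $u^s=U_{sv}\circ\Psi_{sv}^{-1}$, locally. Its derivative at $s=0$ is $v(1-ZU)+vZU=v$. Now differentiate the expressions
$$F_1(sv)=\big(\Delta u^s-\lambda(u^s)^j\big)\circ\Psi_{sv},\qquad F_2(sv)=\abs{\nabla u^s}\circ\Psi_{sv}-1$$
at $s=0$ to obtain \eqref{L}.
\end{proof}

\subsection{The linear estimate}

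\begin{prop}\label{inverse}
For small $\tau$, the operator $F'(0):\mathcal X\to\mathcal Y$ is invertible, and its inverse is bounded independently of $\tau$.
\end{prop}

\begin{proof}
The operator \eqref{L} is a Robin problem, so it has index zero on invariant functions. It is therefore enough to prove a uniform a priori estimate. By \eqref{error} and Lemma \ref{ends},
\begin{equation}\label{coeff}
\rho^2a_1=O(\rho),\qquad\rho\,a_2=O\big(\rho+(\tau/\rho)^n\big).
\end{equation}
The Schauder estimates then give
$$\norm v_{\mathcal X}\leq C\big(\norm{F'(0)v}_{\mathcal Y}+\sup\abs v/\omega\big).$$
If the proposition fails, there are $\tau_i\to0$, functions $v_i$ bounded in $\mathcal X$ and points $x_i$ such that
$$
\sup\abs{v_i}/\omega=\abs{v_i(x_i)}/\omega(x_i)=1,\qquad\norm{F'(0)v_i}_{\mathcal Y}\to0 .
$$
By symmetry we may assume that $t(x_i)\geq0$. After passing to a subsequence, one of three cases occurs. In each case $v_i/\omega(x_i)$, suitably rescaled, converges locally in $C^2$ to a limit $v\not\equiv0$.

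\smallskip
\noindent{\it Case 1: $\rho(x_i)$ is bounded away from zero.} Then $v$ is an invariant Jacobi field on the closed upper hemisphere minus $P$, and $\abs v\leq C\,\dist(\cdot,P)^{-\gamma}$. Since $\gamma<n-1$, the singularities are removable. By (G1) and Lemma \ref{hemi}, $v=0$.

\smallskip
\noindent{\it Case 2: $\rho(x_i)/\tau_i$ is bounded.} Dilate by $1/\tau_i$ around the nearest point of $P$. Then $v$ is a Jacobi field of $W$, and $v=O(\abs y^{-\gamma})$. By Theorem \ref{nondeg} it is odd in $y'$, and by (G2) it is even in $y'$. So $v=0$.

\smallskip
\noindent{\it Case 3: $\rho(x_i)\to0$ and $\rho(x_i)/\tau_i\to\infty$.} Dilate by $1/\rho(x_i)$ and keep the part $t>0$. By \eqref{coeff}, $v$ is harmonic on a half-space minus the origin, it satisfies the Neumann condition, and $\abs v\leq C\abs y^{-\gamma}$. Its even reflection extends harmonically across the origin and tends to zero at infinity. So $v=0$.

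\smallskip
In each case we reach a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{extremal}}\label{proofmain}

By Lemma \ref{nonlinear} and Proposition \ref{inverse}, for small $\tau$ the map $v\mapsto v-F'(0)^{-1}F(v)$ is a contraction of a ball of radius $C\varepsilon$ in $\mathcal X$. Its fixed point satisfies
$$
F(v)=0,\qquad\abs v\leq C\varepsilon\tau,\qquad\abs{\nabla v}\leq C\varepsilon .
$$

We check that $\Psi_v$ is an embedding. Two points with the same image are at distance at most $C\varepsilon\tau$ in the sphere. The two sheets of $\bd D$ are separated by a gap comparable to $\tau$, and the curvature of $\bd D$ is at most $C/\tau$. So the two points lie in a common ball, or almost flat half-ball, of $D$ of radius $c\tau$. There $\Psi_v$ is $C\varepsilon$-close to the identity in $C^1$, and hence injective.

Put $\Omega=\Psi_v(D)$ and $u=U_v\circ\Psi_v^{-1}$. The function $U_v-U$ vanishes on $\bd D$ and its gradient is at most $C\varepsilon$. By \eqref{lower},
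\begin{equation}\label{positive}
u\geq c\,\dist(\cdot,\Sigma)
\end{equation}
with a possibly smaller $c>0$. So $(\Omega,u)$ is a $C^{2,\alpha}$ solution of \eqref{P} with $\lambda=\lambda_\tau$, and $\Sigma$ is real analytic by \cite{KN}. The domain $\Omega$ is diffeomorphic to $D$. As $\tau$ varies, $\lambda_\tau$ covers an interval $(\lambda_0,\lambda_0+\eta)$ with $\eta>0$. The cases $j=0$ and $j=1$ give the two theorems.\hfill$\square$


\section{The equality case: proofs}\label{eq}

In this section $j=0$, and $\norm\cdot$ is the $L^2$ norm.

\subsection{A criterion for equality}

\begin{prop}\label{criterion}
Let $\Omega$ be a harmonic domain. Assume that
\begin{equation}\label{crit}
\Big(\int_\Omega\scal{dh}X\Big)^2\leq2\int_\Omega E\abs{dh}^2\int_\Omega\abs{dX}^2
\end{equation}
for every harmonic function $h\in C^\infty(\Omega)$ and every $1$-form $X$ with $J^\star X=0$. Then \eqref{iso} is an equality.
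\end{prop}

\begin{proof}
Given $X$, let $h$ be the harmonic extension of $i_NX$. Green's formula applied to $E$ and $h^2$ gives
$$
\int_\Omega h^2+2\int_\Omega E\abs{dh}^2=\frac{\vol(\Omega)}{\vol(\Sigma)}\int_\Sigma\abs X^2 .
$$
By the Stokes formula, \eqref{crit} and the Cauchy--Schwarz inequality,
$$
\int_\Sigma\abs X^2=\int_\Omega h\,\delta X-\scal{dh}X\leq\Big(\frac{\vol(\Omega)}{\vol(\Sigma)}\int_\Sigma\abs X^2\Big)^{1/2}\big(\norm{\delta X}^2+\norm{dX}^2\big)^{1/2}.
$$
By \eqref{minmax}, this is the reverse of \eqref{iso}.
\end{proof}

\subsection{The criterion on the hemisphere}

On the hemisphere, \eqref{crit} holds with a better constant.

\begin{lemme}\label{hemicrit}
Put $\Lambda=(n+1)/n$. Let $h$ be harmonic on the open hemisphere, with $\int E\abs{dh}^2<\infty$. Then
$$
\Big(\int\scal{dh}X\Big)^2\leq\Lambda\int E\abs{dh}^2\int\abs{dX}^2
$$
for every $1$-form $X$ of class $H^1_0$. If $h$ is smooth up to the boundary, the same holds for all smooth $X$ with $J^\star X=0$.
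\end{lemme}

\begin{proof}
First let $h=a(s)Y$, where $Y$ is a normalized spherical harmonic with eigenvalue $\mu\geq n$ and $a>0$ on $(0,\pi/2]$. The equation $(\sin^ns\,a')'=\mu a\sin^{n-2}s$ shows that $a'>0$, and that the bounded $2$-form
$$
\beta=-\mu^{-1}a'\sin^2s\ ds\wedge dY
$$
satisfies $\delta\beta=dh$. Put $m=-E'/\sin s$. Integrating by parts in the second formula, we find
\begin{equation}\label{norms}
\norm\beta^2=\frac1\mu\int_0^{\pi/2}a'^2\sin^{n+2}s\,ds,\qquad\int E\abs{dh}^2=\int_0^{\pi/2}m\,aa'\sin^{n+1}s\,ds .
\end{equation}
The functions $A=a'\sin s/a$ and $m$ solve
$$
A'\sin s+A^2+(n-1)A\cos s=\mu,\qquad m'\sin s=1-(n+1)m\cos s .
$$
For $B=\mu\Lambda m$ we get, using $\mu\geq n$,
$$
\begin{aligned}
B'\sin s+B^2+(n-1)B\cos s-\mu&=\mu\Big(\frac1n-2\Lambda m\cos s+\mu\Lambda^2m^2\Big)\\
&\geq\frac\mu n\,(1-n\Lambda m)^2\geq0 .
\end{aligned}
$$
Hence $(B-A)'\sin s+\big(A+B+(n-1)\cos s\big)(B-A)\geq0$. The integrating factor of this inequality vanishes at $s=0$, where $B-A$ is bounded. So $A\leq B$, and \eqref{norms} gives $\norm\beta^2\leq\Lambda\int E\abs{dh}^2$.

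Different modes are orthogonal for both quantities in \eqref{norms}. Also $\int\scal{dh}X=\int\scal\beta{dX}$ when $J^\star X=0$. This proves the inequality for finite sums of modes, and then, by approximation, for $h$ smooth up to the boundary or $X$ compactly supported. Finally, $\int\scal{dh}X$ is continuous in $X\in H^1_0$, by Hardy's inequality and because $E$ is comparable to the distance to the boundary.
\end{proof}

\subsection{A uniform choice of gauge}

Let $\Omega$ be the domain built in Section \ref{proofmain}, let $K$ be the closure of its complement, and put $d_\Sigma=\dist(\cdot,\Sigma)$.

\begin{lemme}\label{gauge}
Every smooth $1$-form $X$ on $\Omega$ with $J^\star X=0$ can be written as $X=X'+df$, where $X'$ and $f$ are of class $H^1_0(\Omega)$ and
$$
\norm{\nabla X'}+\norm{X'/d_\Sigma}\leq C\norm{dX}.
$$
The constant $C$ does not depend on $\tau$.
\end{lemme}

\begin{proof}
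We use the following observation twice. Let $B$ be a ball or the whole sphere $\sphere{n+1}$, and let $K_0\subset B$ be a connected Lipschitz domain. Suppose that $X$ and $dX$ are in $L^2(B)$ and that $X=0$ on $K_0$. Then
\begin{equation}\label{local}
X=X_1+df_1,\qquad X_1=0\ \text{ and }\ f_1=0\ \text{ on }K_0,\qquad\norm{X_1}_{H^1}\leq C\norm{dX},
\end{equation}
where $f_1\in H^1(B)$. Indeed, the Hodge decomposition gives $X=X_0+df_0$ with $\norm{X_0}_{H^1}\leq C\norm{dX}$. On $K_0$ we have $df_0=-X_0$. So, after subtracting a constant from $f_0$, its restriction to $K_0$ has an extension $\tilde f$ with $\norm{\tilde f}_{H^2(B)}\leq C\norm{dX}$. Take $X_1=X_0+d\tilde f$ and $f_1=f_0-\tilde f$. The constant depends only on the Poincar\'e and extension constants of $K_0$ and on $B$.

Extend $X$ by zero to $K$. Since $J^\star X=0$, its differential is in $L^2(\sphere{n+1})$. Fix a large number $L$, and for $q\in P$ let $B_q$ be the ball $\abs y<3L\tau$. After dilation by $1/\tau$, the set $K\cap B_q$ converges in $C^2$ to the part of the complement of $\neck$ in $\{\abs y<3L\}$. This is a connected Lipschitz domain, because $n\geq2$. So \eqref{local} gives $X=X_q+df_q$ on $B_q$, with
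$$\norm{\nabla X_q}+\tau^{-1}\norm{X_q}\leq C\norm{dX}_{L^2(B_q)}.$$
Let $\chi_q$ be a cut-off function with compact support in $B_q$, equal to $1$ on $\abs y\leq2L\tau$, with $\abs{d\chi_q}\leq C/\tau$. The form
$$
\tilde X=X-\sum_{q\in P}\big(\chi_qX_q+d(\chi_qf_q)\big)
$$
vanishes on $K$ and on the balls $\abs y\leq2L\tau$, and $\norm{d\tilde X}\leq C\norm{dX}$.

Thus $\tilde X=\tilde X_++\tilde X_-$, where $\tilde X_\pm$ is supported in $\{\pm t>0\}$. Outside the balls $\abs y\leq L\tau$, the two sheets of $\Sigma$ are graphs over $\sphere n$ with uniformly bounded slope. We may therefore choose domains $C_\pm\subset\Omega\cap\{\pm t>0\}$, bounded by uniformly Lipschitz graphs over all of $\sphere n$, which agree with $\Omega\cap\{\pm t>0\}$ outside the balls $\abs y\leq2L\tau$. Apply \eqref{local} on the sphere to $\tilde X_\pm$, with $K_0$ the complement of $C_\pm$. We get $\tilde X_\pm=X_\pm+df_\pm$, where $X_\pm$ and $f_\pm$ are of class $H^1_0(C_\pm)$ and $\norm{X_\pm}_{H^1}\leq C\norm{dX}$.

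Take $X'=X_++X_-+\sum\chi_qX_q$. The bound on $X'/d_\Sigma$ follows from Hardy's inequality in the domains $C_\pm$ and $\Omega\cap B_q$. These are uniformly Lipschitz (the latter after dilation), and in each of them the distance to the boundary is at most $d_\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{equality}}

Suppose that \eqref{crit} fails along a sequence $\tau_i\to0$. Harmonic functions satisfy $\int\scal{dh}{df}=0$ for $f\in H^1_0$. So Lemma \ref{gauge} provides harmonic functions $h_i$ and forms $X_i\in H^1_0(\Omega_i)$ with
$$
\int E_i\abs{dh_i}^2=1,\qquad\norm{dX_i}=1,\qquad\int\scal{dh_i}{X_i}>\sqrt2,
$$
and with $\norm{\nabla X_i}+\norm{X_i/d_{\Sigma_i}}\leq C$.

By \eqref{positive}, $E_i\geq c\,d_{\Sigma_i}$. On $\{\abs t<\eta\}$ we have $d_{\Sigma_i}\leq\eta+C\tau_i$. Therefore
\begin{equation}\label{layer}
\int_{\{\abs t<\eta\}}\abs{dh_i}\,\abs{X_i}\leq C\Big(\int_{\{\abs t<\eta\}}d_{\Sigma_i}^2\abs{dh_i}^2\Big)^{1/2}\leq C\sqrt{\eta+\tau_i}.
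\end{equation}

On compact subsets of the two open hemispheres, $E_i$ converges to their mean-exit time $E$. Along a subsequence, $dh_i$ converges there to the differential of a harmonic function $h$, with $\int E\abs{dh}^2\leq1$. We may also assume that the forms $X_i$, extended by zero, converge weakly in $H^1(\sphere{n+1})$ to a form $X$. Then $\norm{dX}\leq1$ and $X/t\in L^2$, so $X$ is of class $H^1_0$ on each hemisphere.

By \eqref{layer}, $\int\scal{dh}X\geq\sqrt2$. On the other hand, Lemma \ref{hemicrit} on each hemisphere and the Cauchy--Schwarz inequality give $\int\scal{dh}X\leq\sqrt\Lambda$. This is impossible, since $\Lambda\leq3/2$. So \eqref{crit} holds for small $\tau$, and Proposition \ref{criterion} applies.\hfill$\square$

\subsection{Proof of Corollary \ref{surfaces}}

The boundary of a domain in $\sphere3$ is orientable. Suppose it is disconnected. Let $f$ be a non-constant harmonic function which is constant on each boundary component. Then $X=df$ is admissible in \eqref{minmax}, so $\nu_{1,2}=0$ and \eqref{iso} is strict.

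Conversely, the hemisphere gives equality in genus zero, by Lemma \ref{hemicrit} and Proposition \ref{criterion}. Theorem \ref{equality} gives equality in every positive genus.\hfill$\square$


\section{Appendix: the Jacobi fields of the neck}\label{appendix}

We prove Theorem \ref{nondeg}. Translations and dilations of $W$ give the Jacobi fields
$$
\zeta=W_z,\qquad\frac{\bd W}{\bd y_i}=W_r\,\frac{y_i}r,\qquad\xi=W-\scal y{\nabla W}.
$$
Let $\neck^+=\overline\neck\cap\{z>0\}$, and let $M=\{z=0,\ r\leq1\}$ be the middle disc of the neck. Theorem \ref{lww}, Hopf's lemma and Lemma \ref{ends} give three facts.

\smallskip
\noindent a) $\zeta>0$ on $\neck^+$, $\zeta=0$ on $M$, and $\zeta\to1$ at infinity in $\neck^+$.

\noindent b) The function $\sigma=-W_r$ is positive on $\overline\neck\cap\{r>0\}$. It satisfies $\Delta\sigma+(n-1)\sigma/r^2=0$ and the boundary condition of Jacobi fields.

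\noindent c) $\xi=W+r\sigma>0$ on $M$, and $\xi\to-b<0$ at infinity.
\smallskip

\begin{lemme}\label{mp}
Let $w$ be a Jacobi field with $w\geq0$ on $M$.

\noindent{\rm(i)} The set $\{w<0\}\cap\neck^+$ has no bounded component.

\noindent{\rm(ii)} If $\liminf w\geq0$ at infinity, then $w\geq0$ on $\neck^+$.
\end{lemme}

\begin{proof}
For Lipschitz functions $\phi$ on $\overline{\neck^+}$ with bounded support which vanish on $M$, put
$$Q(\phi)=\int_{\neck^+}\abs{\nabla\phi}^2-\int_{\bd\neck\cap\{z>0\}}\kappa\phi^2.$$
If the support avoids $M$, then $Q(\phi)=\int\zeta^2\abs{\nabla(\phi/\zeta)}^2$. By density, $Q\geq0$. If $Q(\phi)=0$, then $\phi$ is a minimizer, so it is harmonic in the interior of $\neck^+$. Since its support is bounded, $\phi=0$.

For (i), let $\phi$ be equal to $w$ on a bounded component and to zero elsewhere. For (ii), take $\phi=\min(w+\epsilon\zeta,0)$ with $\epsilon>0$, and let $\epsilon\to0$ at the end. In both cases $\phi$ is admissible, and integration by parts gives $Q(\phi)=0$.
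\end{proof}

Let $v$ be as in Theorem \ref{nondeg}. Its odd part in $z$ vanishes on $M$ and at infinity. It is therefore zero, by Lemma \ref{mp}(ii) applied with both signs. So $v$ is even in $z$. We expand it in spherical harmonics of $y'/r\in\sphere{n-1}$ and treat the components separately.

\smallskip
\noindent{\it Components of degree $\ell\geq1$.} Let $a(r,z)Y$ be such a component and put $\mu=\ell(\ell+n-2)$. Then $\Delta a+\mu a/r^2=0$, and $a$ satisfies the boundary condition of Jacobi fields. Let $\chi(r,z)$ have bounded support away from the axis. By b) and integration by parts,
$$
\int_\neck\sigma^2\Big|\nabla\frac{\chi a}\sigma\Big|^2+(\mu-n+1)\int_\neck\frac{\chi^2a^2}{r^2}=\int_\neck a^2\abs{\nabla\chi}^2 .
$$
Near the axis $a=O(r)$, and at infinity $a=O(\abs y^{-\gamma})$ with $2\gamma>n-1$. So we can let $\chi\to1$ in such a way that the right-hand side tends to zero. If $\ell\geq2$, then $\mu>n-1$ and $a=0$. If $\ell=1$, then $a$ is a multiple of $\sigma$, which gives the fields $\bd W/\bd y_i$.

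\smallskip
\noindent{\it The rotationally invariant component.} Assume now that $v=v(r,\abs z)\not\equiv0$. We look for a contradiction. By c), we can define
$$
m_-=\min_M v/\xi,\qquad m_+=\max_M v/\xi .
$$
The Jacobi field $v-m_-\xi$ is nonnegative on $M$, has a zero on $M$, and tends to $m_-b$ at infinity. If $m_-\geq0$, it is nonnegative everywhere by Lemma \ref{mp}(ii), and hence identically zero. As $v$ tends to zero and $\xi$ does not, this forces $v=0$. So $m_-<0$, and in the same way $m_+>0$.

In particular $m_-\neq m_+$, so one of these two values is attained off the axis. Accordingly, let $w$ be $v-m_-\xi$ or $m_+\xi-v$. It is a Jacobi field, even in $z$, with the following properties:
\begin{equation}\label{w}
w\geq0\ \text{ on }M,\qquad w(r_0,0)=0\ \text{ for some }r_0\in(0,1],\qquad\lim_{\abs y\to\infty}w<0 .
\end{equation}

We regard $w$ as a function on the meridian region $\mathcal Q=\overline\neck\cap\{r\geq0,\ z\geq0\}$ of the $(r,z)$-plane. Its boundary consists of the axis, the segment $M$, and the free boundary curve, which starts at $(1,0)$.

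Since $w_z=0$ on $M$, unique continuation shows that $w$ cannot vanish on an interval of $M$. So $w(r_1,0)>0$ for some $r_1\in(0,r_0)$. Let $V$ be the component of $\{w>0\}$ in $\mathcal Q$ containing $(r_1,0)$. It is bounded, by \eqref{w}. It must meet the free boundary. Otherwise, rotating and reflecting $V$, we would obtain a bounded open subset of $\neck$ on which the harmonic function $w$ is positive and has zero boundary values.

Hence there is a simple arc $\Gamma\subset V$ from $(r_1,0)$ to a point of the free boundary, lying in the interior of $\mathcal Q$ except for its endpoints. This arc cuts off a bounded part $\mathcal Q'$ of $\mathcal Q$, adjacent to the segment $[r_1,1]\times\{0\}$. The point $(r_0,0)$ is not on $\Gamma$, so $\mathcal Q'$ contains a neighbourhood of it in $\mathcal Q$.

Now $w(r_0,0)=0$ and $w\not\equiv0$. By the strong maximum principle, or by Hopf's lemma if $r_0=1$, the function $w$ takes a negative value in that neighbourhood. The corresponding component of $\{w<0\}$ cannot cross $\Gamma$, so it is bounded. This contradicts Lemma \ref{mp}(i), and Theorem \ref{nondeg} is proved.\hfill$\square$


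\end{document}
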